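\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{void}[theorem]{}
\def\O{\mathcal{O}}\def\F{\mathcal{F}}\def\L{\mathcal{L}}
\def\R{\mathcal{R}}\def\N{\mathcal{N}}\def\Z{\mathbb{Z}}
\def\Irr{{\rm Irr}}\def\IBr{{\rm IBr}}\def\Ind{{\rm Ind}}
\def\Res{{\rm Res}}\def\Aut{{\rm Aut}}\def\Out{{\rm Out}}
\def\Hom{{\rm Hom}}\def\End{{\rm End}}\def\rk{{\rm rk}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On orientations of endopermutation sources and isotypies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
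\maketitle

\begin{abstract}
Let a bimodule $M$ with endopermutation source $V$ induce a Morita equivalence between two blocks. For every prime and every defect group, we show that the isotypies compatible with the slashed modules of $M$ correspond bijectively to certain sign functions, which we call \emph{orientations} of $V$. We then prove that the blocks are isotypic, by any local system, if and only if $V$ has an orientation. For $p=2$ this second result needs either generalised quaternion defect groups or a condition on the fusion system, which holds for instance for all controlled blocks. As an application we obtain a nilpotent $2$-block which is isotypic, but not $2$-permutation equivalent, to the group algebra of its defect group. This disproves a guess of Huang.

\medskip\noindent\emph{Keywords:} blocks, endopermutation modules, Morita equivalences, isotypies, fusion systems
\end{abstract}

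\section{Introduction}

Let $p$ be a prime and $(K,\O,k)$ a $p$-modular system, with $k$ algebraically closed and $K$ large enough for the finite groups that occur. We use one symbol for a block $b$ over $\O$ and for its reduction. We write $\Z\Irr(b)$ and $\Z\IBr(b)$ for its lattices of generalised ordinary and Brauer characters. A perfect isometry $\Phi$ in the sense of Brou\'e \cite{Br} induces an isometry $\bar\Phi$ of the lattices of Brauer characters. The generalised decomposition map at a Brauer element $(u,e)$ sends a class function $\psi$ to the function $g\mapsto\psi(eug)$ on the $p$-regular elements of the centraliser of $u$.

\begin{notation}\label{not}
Let $b$ and $c$ be blocks of finite groups $G$ and $H$ with a common defect group $P$. Let $i\in(\O Gb)^P$ and $j\in(\O Hc)^P$ be source idempotents which determine the same fusion system $\F$ on $P$. For $Q\le P$ they determine blocks $e_Q$ of $C_G(Q)$ and $f_Q$ of $C_H(Q)$. For $u\in C_P(Q)$, we write $d^u$ for the generalised decomposition maps of $e_Q$ at $(u,e_{Q\gen u})$ and of $f_Q$ at $(u,f_{Q\gen u})$.

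Let $V$ be an $\F$-stable indecomposable endopermutation $\O P$-module with vertex $P$ and character $\rho_V$. Let $M$ be a direct summand of
\[\O Gi\otimes_{\O P}\Ind_{\Delta P}^{P\times P}(V)\otimes_{\O P}j\O H\]
which induces a Morita equivalence between $\O Gb$ and $\O Hc$, and let $\Phi_M$ be the resulting perfect isometry. The $(\Delta Q,e_Q\otimes f_Q^\circ)$-slashed module $M_Q$ of $M$ induces a Morita equivalence between $kC_G(Q)e_Q$ and $kC_H(Q)f_Q$; see \cite[Theorem 4.2]{H1}. Let $\mu_Q:\Z\IBr(f_Q)\to\Z\IBr(e_Q)$ be the isometry it induces.
\end{notation}

\begin{definition}[cf.\ {\cite[Definition 9.5.1]{Lin}}]
An \emph{isotypy} between $b$ and $c$ is a family of perfect isometries $\Phi_Q:\Z\Irr(f_Q)\to\Z\Irr(e_Q)$, indexed by all subgroups $Q\le P$, such that
\begin{itemize}
\item[(i)] ${}^\varphi\Phi_Q=\Phi_{\varphi(Q)}$ for all $\varphi\in\Hom_\F(Q,P)$;
\item[(ii)] $d^u\circ\Phi_Q=\bar\Phi_{Q\gen u}\circ d^u$ for all $u\in C_P(Q)$.
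\end{itemize}
We then say that $\Phi_1$ \emph{extends} to this isotypy. We call the isotypy \emph{adapted to $M$} if $\bar\Phi_Q=\pm\mu_Q$ for every $Q$.
\end{definition}

These are the global isotypies of \cite{H2,H3}. We always take them with respect to the identification of defect groups in Notation \ref{not}. An isotypy whose members are induced, up to sign, by lifts of the $M_Q$ is adapted to $M$.

Huang and Zhou showed that $\Phi_M$ can extend to an isotypy only if $\rho_V$ is integer-valued; see \cite[Theorem 1.4 (i)]{H1}. For such $V$, Huang \cite[Theorem 1.4]{H1} obtained condition (ii) up to signs, and he removed the signs when $p$ is odd and $P$ is abelian. Let $D^\Omega_k(P)$ be the subgroup of the Dade group generated by the relative syzygies; for odd $p$ it is the whole Dade group \cite{Bouc}. Huang later proved that $b$ and $c$ are splendidly Rickard equivalent, hence isotypic, if $[k\otimes_\O V]\in D_k^\Omega(P)$ \cite[Theorem 1.2]{H3}. He also found a nilpotent block of ${\rm SU}_3(2)$ which is not isotypic to $\O Q_8$ \cite[Theorem 1.1]{H2}. In \cite[Guess 1.3]{H3} he suggested that the existence of an isotypy is equivalent to $[k\otimes_\O V]\in D_k^\Omega(P)$, and also to the existence of a $p$-permutation equivalence.

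We show that isotypies are governed by a weaker condition. For $Q\le P$, the module $\Res^P_Q(V)$ has exactly one isomorphism class of indecomposable summands with vertex $Q$. Let $m_V(Q)$ be its multiplicity.

\begin{definition}
A \emph{sign function} is a map $\varepsilon$ from the set of subgroups of $P$ to $\{\pm1\}$ which is constant on $\F$-isomorphism classes. It is an \emph{orientation} of $V$ if, for every $Q\le P$, the function
\begin{equation}\label{eq:or}
u\longmapsto\varepsilon(Q\gen u)\,m_V(Q\gen u)
\end{equation}
is a generalised character of $C_P(Q)$. We call $V$ \emph{orientable} if it has an orientation.
\end{definition}

Orientability depends only on $\F$ and the Dade class of $k\otimes_\O V$. It amounts to the solvability of a linear system over $\mathbb F_2$ (Lemma \ref{lem:linear}). For $p=2$ we shall use the following condition on $\F$.
\begin{itemize}
\item[$(*)$] If $E$ is $\F$-centric and $\alpha\in\Aut_\F(E)$ has order $3$ with $|E:C_E(\alpha)|=4$, then $\alpha$ is not conjugate to $\alpha^{-1}$ in $\Aut_\F(E)$.
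\end{itemize}
A failure of $(*)$ gives a Klein four section of $P$ on which $\F$ induces $S_3$. In particular $(*)$ holds when $\F=N_\F(P)$, and so for nilpotent blocks, inertial blocks and blocks with a normal defect group. Our main result is the following.

\begin{theorem}\label{main}
Keep Notation \ref{not}.
\begin{itemize}
\item[\rm(i)] For each orientation $\varepsilon$ of $V$ there is exactly one isotypy with $\bar\Phi_Q=\varepsilon(Q)\mu_Q$ for all $Q$, and every isotypy adapted to $M$ arises in this way. The isometry $\Phi_M$ extends to an isotypy adapted to $M$ if and only if $V$ is orientable and $\rho_V$ is integer-valued.
\item[\rm(ii)] Suppose that $p$ is odd, or that $p=2$ and $\F$ satisfies $(*)$, or that $P$ is generalised quaternion. Then $b$ and $c$ are isotypic if and only if $V$ is orientable, and $\Phi_M$ extends to an isotypy if and only if, in addition, $\rho_V$ is integer-valued. If $P$ is generalised quaternion, then $V$ is orientable if and only if $[k\otimes_\O V]\in D^\Omega_k(P)$.
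\item[\rm(iii)] Let $p=2$, with $\F$ arbitrary, and suppose that $b$ and $c$ are isotypic. Then there is a sign function such that \eqref{eq:or} is a generalised character on every subgroup $D\le C_P(Q)$ for which $DQ/Q$ has no section isomorphic to $D_8$. In particular, if $D\le C_P(Q)$ and $DQ/Q\cong Q_8$ has centre $Q'/Q$, then $m_V(Q)\equiv\pm m_V(Q')\pmod 8$.
\end{itemize}
\end{theorem}

Modules with class in $D_k^\Omega(P)$ are orientable (Proposition \ref{prop:omega}). So (i) contains the isotypies provided by \cite{H1,H3}, and the new content of the theorem lies at the prime $2$. Parts (ii) and (iii) concern arbitrary local systems, the issue raised in \cite[Remark 1.6]{H1}. The example of \cite{H2} is the case $3\not\equiv\pm1\pmod 8$ of (iii).

There are orientable modules outside $D_k^\Omega(P)$, and they disprove \cite[Guess 1.3]{H3}.

\begin{theorem}\label{example}
Let $p=2$ and $P=\gen{x,y\mid x^8=y^4=1,\ yxy^{-1}=x^{-1}}$. There is a nilpotent block $B$ of a group $3^{1+2}_+\rtimes P$ such that
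\begin{itemize}
\item[\rm(i)] $B$ is Morita equivalent to $\O P$ via a bimodule $M$ with endopermutation source $V$, and $\Phi_M$ extends to an isotypy;
\item[\rm(ii)] there is no $2$-permutation equivalence between $B$ and $\O P$, and $[k\otimes_\O V]\notin D_k^\Omega(P)$.
\end{itemize}
\end{theorem}

Isotypic blocks which are not $p$-permutation equivalent were found earlier by McHugh \cite{Mc} among Galois conjugate blocks.

\begin{remark}
One case remains open. If $p=2$, $(*)$ fails and $P$ is not generalised quaternion, we do not know whether a non-orientable $V$ can admit an isotypy. Such an isotypy would not be adapted to $M$, and $V$ would have to satisfy (iii). Remark \ref{rem:S4} shows where our method stops.
\end{remark}

Section \ref{s2} collects known results, and Section \ref{s3} treats orientations. Section \ref{s4} contains the main step: we attach signs to a self-isotypy of a $2$-block and prove that under $(*)$ they form a linear character. Theorems \ref{main} and \ref{example} are proved in Sections \ref{s5} and \ref{s6}.

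\section{Preliminaries}\label{s2}

We refer to \cite{Lin,T95} for blocks, pointed groups and fusion systems, and to \cite{T07} for endopermutation modules. Characters are regarded as complex-valued, and $(\ ,\ )$ is the usual hermitian product. For Brauer characters the sum runs over the $p$-regular elements.

\begin{void}\label{sections}
\textbf{Generalised decomposition maps.} Let $b$ be any block of a finite group $G$, with $P$, $i$, $\F$ and $e_Q$ as in Notation \ref{not}. Let $u$ run over representatives of the $\F$-classes of elements of $P$. By Brauer's second main theorem, the maps $d^u$ identify the space of class functions in $b$ isometrically with the orthogonal sum of the spans of the sets $\IBr(e_{\gen u})$.

Call a function $\lambda$ on $P$ \emph{stable} if it is constant on $\F$-classes. For stable $\lambda$, define $\lambda*\psi$ by $d^u(\lambda*\psi)=\lambda(u)d^u\psi$. By Brou\'e and Puig \cite{BP}, this is a generalised character if $\lambda$ and $\psi$ are. If $\lambda$ is a stable linear character, then $\psi\mapsto\lambda*\psi$ is a perfect isometry. Indeed, it fixes the class functions supported on $p$-regular elements. It also preserves the $\O$-valued class functions, because $\psi$ is $\O$-valued exactly when all $d^u\psi$ are.
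\end{void}

\begin{void}\label{source}
\textbf{Source algebras.} Let $A=i\O Gi$. It has a $P\times P$-stable basis whose point stabilisers have the form $\Delta_\varphi=\{(\varphi(r),r)\mid r\in R\}$ with $\varphi\in\Hom_\F(R,P)$, and $\rk(A)/|P|$ is prime to $p$; see \cite[\S8.7]{Lin} and \cite[\S44]{T95}.

For a $p$-subgroup $S$ and an idempotent $\ell\in(\O Gb)^S$, put $\psi_\ell(v)=\psi(v\ell)$ for $v\in S$. This is a generalised character of $S$ if $\psi$ is one of $G$. By Puig's formula \cite[\S43]{T95}, $\psi_\ell(v)$ is a linear combination of the generalised decomposition numbers of $\psi$ at $v$, with integer coefficients independent of $\psi$. If $S\le P$ and $\ell\in A^S$, only the block $e_{\gen v}$ contributes, so that
\begin{equation}\label{eq:star}
(\lambda*\psi)_\ell=\lambda\psi_\ell .
\end{equation}
We write $\chi$ for the character of $\O Gi\otimes_{\O P}\O$. Then $\chi_i(1)=\rk(A)/|P|$ is prime to $p$.
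\end{void}

\begin{lemma}\label{lem:div}
Let $\rho$ be a generalised character of a $p$-group $D$ with $p\nmid\rho(1)$, and let $\delta:D\to\{\pm1\}$ be a function. If $\delta\rho$ is a generalised character, then $\delta(1)\delta$ is a linear character.
\end{lemma}

\begin{proof}
After multiplying $\rho$ by its other Galois conjugates, we may assume that its values are integers, necessarily prime to $p$. The identity $\prod_u(\rho-\rho(u))=0$ shows that $\rho$ divides, in the character ring, an integer $n$ prime to $p$. So $n\delta$ is a generalised character. For $\eta\in\Irr(D)$, the number $|D|(\delta,\eta)$ is an algebraic integer, and hence $(\delta,\eta)\in\Z$. Thus $\delta$ is a generalised character of norm $1$.
\end{proof}

\begin{void}\label{endo}
\textbf{Endopermutation modules.} Let $U$ be an endopermutation module of a $p$-group $D$, over $\O$ or $k$, having a summand with vertex $D$. Its slashed module $U[Q]$ is a $k[N_D(Q)/Q]$-module whose endomorphism algebra is the Brauer quotient of $\End(U)$ at $Q$. It has dimension $m_U(Q)$. Thus $m_U(Q)^2$ is the number of $Q$-fixed points in a $D$-stable basis of $\End(U)$, and $m_U(Q)^2\equiv m_U(1)^2\pmod p$.

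Let $U$ be an $\O D$-module. Write $\omega_U(u)$ for the trace of $u$ on an indecomposable summand of $\Res^D_{\gen u}(U)$ with vertex $\gen u$. Then $\rho_U(u)=\omega_U(u)m_U(\gen u)$. The character $\rho_U$ is integer-valued if and only if $\omega_U$ takes only the values $\pm1$ \cite[Notation 3.1]{H1}, and we then call $U$ \emph{integral}. Every Dade class over $k$ has an integral lift, defined over the Witt vectors; see \cite[Theorem 14.2]{T07} and \cite[Proposition 7.3.13]{Lin}.
\end{void}

The next statement is what we need from \cite{H1}.

\begin{proposition}[Huang]\label{prop:H}
Keep Notation \ref{not}.
\begin{itemize}
\item[\rm(i)] We have ${}^\varphi\mu_Q=\mu_{\varphi(Q)}$ for all $\varphi\in\Hom_\F(Q,P)$.
\item[\rm(ii)] Let $Q$ be fully centralised. There are a perfect isometry $\Theta_Q:\Z\Irr(f_Q)\to\Z\Irr(e_Q)$ and an integral lift $U_Q$ of the Dade class of $\Res_{C_P(Q)}(V[Q])$ such that $w_Q=\omega_{U_Q}$ is $C_\F(Q)$-stable and
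\begin{equation}\label{eq:H}
d^u\circ\Theta_Q=w_Q(u)\,\mu_{Q\gen u}\circ d^u\qquad(u\in C_P(Q)).
\end{equation}
If $V$ is integral, we may take $\Theta_1=\Phi_M$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is \cite[Proposition 5.4]{H1}. In (ii), $M_Q$ has vertex $\Delta C_P(Q)$ by \cite[Proposition 4.3]{H1}. By \cite[Lemma 3 (iii)]{Bi} and the stability of $V$, its source at the vertex subpair given there has the class of $\Res_{C_P(Q)}(V[Q])$. By \cite[Theorem 1.13]{KL}, $M_Q$ lifts to a Morita equivalence with endopermutation source over the Witt vectors. Extend scalars to $\O$, and let $\Theta_Q$ be the induced isometry and $U_Q$ the source. For $Q=1$ and integral $V$, use $M$ itself. The module $U_Q$ is integral, and it is fusion-stable by \cite[Theorem 9.11.2]{Lin}. Now \eqref{eq:H} is \cite[(7.3)]{H1}. The derivation of that formula does not depend on the choice of lift, and it is used for arbitrary lifts in \cite[\S8]{H1}.
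\end{proof}

We shall not need the $\Theta_Q$ to be equivariant. Finally we record two congruences for tame blocks.

\begin{lemma}\label{lem:tame}
Let $e$ be a $2$-block whose defect group $D$ is a Klein four group or generalised quaternion. Let $C_1\subseteq\Z\Irr(e)$ be the lattice of virtual projective characters.
\begin{itemize}
\item[\rm(i)] $(x,x)$ is even for all $x\in C_1$.
\item[\rm(ii)] Let $D$ be generalised quaternion with involution $z$, and let $C_z$ be spanned by the columns $\sum_\eta d^z_{\eta\phi}\,\eta$ of generalised decomposition numbers at $z$. If $x\in C_1$ and $x'\in C_z$ are congruent modulo $2\Z\Irr(e)$, then $(x,x)\equiv(x',x')\pmod 8$.
\end{itemize}
\end{lemma}

\begin{proof}
For a Klein four group the diagonal Cartan invariants are $2$ or $4$; see \cite[\S12.1]{Lin}. Let $D$ be generalised quaternion. By Cabanes and Picaronny \cite{CP}, two blocks with defect group $D$ and the same fusion system are isotypic in Brou\'e's original sense. Such an isometry respects $C_1$ and $C_z$. Passing to the corresponding block of the centraliser of $z$, we may therefore assume that $z$ is central. Then all Cartan invariants are even, which gives (i). Moreover $x'$ arises from some $y\in C_1$ by changing the signs of some coefficients. As $C_1$ is a pure sublattice, $x=y+2y'$ with $y'\in C_1$. Hence $(x,x)-(x',x')=4(y+y',y')$ is divisible by $8$.
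\end{proof}

\section{On orientations of endopermutation modules}\label{s3}

The following reformulation resembles Yoshida's criterion \cite{Y} for units of the Burnside ring, with centralisers in place of normalisers.

\begin{lemma}\label{lem:linear}
Let $W$ be an endopermutation $kP$-module of dimension prime to $p$, and let $\varepsilon$ be a sign function. Let $Q\le P$ and $D\le C_P(Q)$, and let $U$ be an integral lift of the Dade class of $\Res_D(W[Q])$.
\begin{itemize}
\item[\rm(i)] The function $u\mapsto\omega_U(u)m_W(Q\gen u)$ is a character of $D$.
\item[\rm(ii)] The function $u\mapsto\varepsilon(Q\gen u)m_W(Q\gen u)$ is a generalised character of $D$ if and only if $u\mapsto\varepsilon(Q)\varepsilon(Q\gen u)\omega_U(u)$ is a homomorphism on $D$.
\end{itemize}
In particular, the orientations of $W$ depend only on its Dade class.
\end{lemma}

\begin{proof}
Put $\bar U=k\otimes_\O U$. Then $\bar U^*\otimes\Res_D(W[Q])$ is a permutation module $kY$, and $\Res_D(W[Q])$ is a summand of $\bar U\otimes kY$. Since $U\otimes\O Y$ is an endopermutation module, this summand lifts to a summand $U'$ of $U\otimes\O Y$. We have $\omega_{U'}=\omega_U$, and $m_{U'}(\gen u)=m_W(Q\gen u)$ by transitivity of slashing. So the function in (i) is $\rho_{U'}$. Its degree $m_W(Q)$ is prime to $p$, and (ii) follows from Lemma \ref{lem:div}.
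\end{proof}

\begin{void}\label{lambda}
Keep Notation \ref{not}. For a sign function $\varepsilon$ and a fully centralised subgroup $Q$, put
\[\lambda_Q(u)=\varepsilon(Q)\,\varepsilon(Q\gen u)\,w_Q(u)\qquad(u\in C_P(Q)).\]
This function is $C_\F(Q)$-stable. For arbitrary $Q$, choose $\varphi\in\Hom_\F(QC_P(Q),P)$ with $\varphi(Q)$ fully centralised. As $V$ is $\F$-stable, Lemma \ref{lem:linear} applies with $U$ the restriction of $U_{\varphi(Q)}$ along $\varphi$. So \eqref{eq:or} is a generalised character on $D\le C_P(Q)$ if and only if $\lambda_{\varphi(Q)}$ is a homomorphism on $\varphi(D)$. In particular, \emph{$\varepsilon$ is an orientation if and only if $\lambda_Q$ is a linear character for every fully centralised $Q$.}
\end{void}

\begin{proposition}\label{prop:omega}
Let $\F$ be a saturated fusion system on $P$, and let $W$ be an $\F$-stable indecomposable endopermutation $kP$-module with vertex $P$. If $[W]\in D^\Omega_k(P)$, in particular if $p$ is odd, then $W$ is orientable.
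\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{H3}, $W$ has an $\F$-stable endosplit $p$-permutation resolution, say with terms $kY_n$. Its Brauer construction at $Q$ has homology in a single degree $h(Q)$, of dimension $m_W(Q)$. By stability, $\varepsilon=(-1)^h$ is a sign function. We have $\varepsilon(Q\gen u)m_W(Q\gen u)=\sum_n(-1)^n|(Y_n^Q)^u|$, which is a virtual permutation character of $C_P(Q)$.
\end{proof}

\section{On self-isotypies of $2$-blocks}\label{s4}

In this section $p=2$ and $b$ is an arbitrary block of a finite group $G$. We use the notation of \ref{sections} and \ref{source}. Put $B=\O Gb$, $Z=P\cap Z(G)$ and $\Lambda=\Z_{(2)}$.

\begin{notation}
For a $2$-group $S$, let $\R(S)$ be the $\Lambda$-span of the rational-valued generalised characters of $S$. As in the proof of Lemma \ref{lem:div}, an element of this ring is a unit if its degree is a unit of $\Lambda$. Let $\L$ be the $\Lambda$-span of the generalised characters in $b$ with values in $\mathbb Q(\zeta)$, where $\zeta$ is a root of unity of order $|G|_{2'}$. Equivalently, $\L$ consists of those $\psi\in\Lambda\Irr(b)$ with $d^u\psi\in\Lambda\IBr(e_{\gen u})$ for all $u\in P$.

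Let $u^\F$ be the $\F$-class of $u\in P$. For $\psi,\psi'\in\L$, $S\le P$ and $\xi\in\R(S)$, define stable rational-valued functions on $P$ by
\[\gen{\psi,\psi'}(u)=\frac{|P|}{|u^\F|}\,(d^u\psi,d^u\psi'),\qquad
t_S(\xi)(u)=\frac{|P:S|}{|u^\F|}\sum_{v\in S\cap u^\F}\xi(v).\]
The first is a normalised form of Brauer's contributions. The second depends only on the $\F$-isomorphism class of $(S,\xi)$, and $t_S\circ\Ind_R^S=t_R$ for $R\le S$.

For a $2$-subgroup $S\le G$, an idempotent $\ell\in B^S$ and $\theta\in\R(S)$, put
\[[S,\ell,\theta]=\sum_{\eta\in\Irr(b)}(\theta,\eta_\ell)\,\eta .\]
This is the character of $KG\ell\otimes_{KS}\theta$. It lies in $\L$, because $B\ell$ is a $2$-permutation bimodule. Note that $\chi=[P,i,1]$.

Finally, fix a characteristic biset $\Omega$ of $\F$; see \cite[Proposition 5.5]{BLO}. Its point stabilisers have the form $\Delta_\varphi$ with $\varphi$ in $\F$, and $|\Omega|/|P|$ is odd. After composing it with its opposite, we may assume that it is $\F$-stable on both sides. The permutation character $\kappa$ of $\Omega/P$ is a stable unit of $\R(P)$.
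\end{notation}

\begin{lemma}\label{lem:basic}
Let $S\le P$ and $\theta\in\R(S)$.
\begin{itemize}
\item[\rm(i)] The character of $K\Omega\otimes_{KS}\theta$ is $\kappa\,t_S(\theta)$. Hence $t_S(\theta)\in\R(P)$.
\item[\rm(ii)] If $\ell\in A^S$ is an idempotent, $\lambda\in\R(P)$ is stable and $\psi\in\L$, then
\[\lambda*[S,\ell,\theta]=[S,\ell,\lambda\theta],\qquad\gen{[S,\ell,\theta],\psi}=t_S(\theta\psi_\ell).\]
In particular $\gen{\chi,\psi}\in\R(P)$, and $\gen{\chi,\chi}$ is a unit of $\R(P)$.
\item[\rm(iii)] If $D_u$ is a defect group of $e_{\gen u}$, then $|D_u|(d^u\chi,d^u\chi)\in\Lambda^\times$.
\end{itemize}
\end{lemma}

\begin{proof}
The number of $x\in\Omega$ with $ux=xv$ is zero unless $v\in u^\F$. In that case it is a number $n(u)$ depending only on $u^\F$. So the character in (i) has value $n(u)|S|^{-1}\sum_{v\in S\cap u^\F}\theta(v)$ at $u$. In particular $\kappa(u)=n(u)|u^\F|/|P|$, and (i) follows.

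For every stable function $\lambda$ and every class function $\psi$ in $b$, equation \eqref{eq:star} gives $(\lambda*[S,\ell,\theta],\psi)=(\lambda\theta,\psi_\ell)$. This proves the first formula in (ii). For $\psi\in\L$ we have $\psi_\ell\in\R(S)$, and taking for $\lambda$ the characteristic function of $u^\F$ gives the second formula. The degree of $\gen{\chi,\chi}$ is $\chi_i(1)$, which is odd.

We may take $D_u=C_P(v)$ with $v\in u^\F$ and $\gen v$ fully centralised. Then $|D_u|$ divides $n(v)=n(u)$, and $|P:D_u|$ divides $|u^\F|$. Since $\kappa(u)$ is odd, $|u^\F|$ is an odd multiple of $|P:D_u|$. Now (iii) follows from (ii).
\end{proof}

Call $S\le P$ \emph{active} if there are $\varphi\in\Hom_\F(S,P)$, a subgroup $E$ with $\varphi(S)\le E\le\varphi(S)C_P(\varphi(S))$, and an automorphism $1\ne\alpha\in\Aut_\F(E)$ of odd order which centralises $\varphi(S)$. Every subgroup $R$ of an active subgroup $S$ is active, as one sees by restricting $\alpha$ to $\varphi(R)C_E(\varphi(S))$. If $S$ is not active, then $e_S$ is a nilpotent block. Let $\L'$ be the span of the $[S,\ell,\theta]$ with $S$ active, $\ell\in A^S$ and $\theta\in\R(S)$.

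\begin{lemma}\label{lem:gen}
Every $\psi\in\L$ has the form $\lambda*\chi+\psi'$, with $\lambda\in\R(P)$ stable and $\psi'\in\L'$.
\end{lemma}

\begin{proof}
Apply the Witt--Berman theorem over $\mathbb Q(\zeta)$ at the prime $2$ \cite[\S12.6]{Se}. It shows that $\psi$ is a sum of $b$-components of characters $\Ind_{S\times C}^G(\theta\times\nu)$. Here $S$ is a $2$-group, $\theta\in\R(S)$, and $\nu$ is a linear character of a cyclic group $C$ of odd order. Such a component is $[S,be_\nu,\theta]$, where $e_\nu\in\O C$ is the idempotent of $\nu$. So we may assume that $\psi=[S,\ell,\theta]$ with $\ell$ primitive in $B^S$, and we argue by induction on $|S|$.

If $\ell$ is not local, Puig's version of Green's indecomposability theorem \cite[\S23]{T95} gives $B\ell\cong B\ell'\otimes_{\O R}\O S$ for some $R<S$ and $\ell'\in B^R$. Then $\psi=[R,\ell',\theta|_R]$, and induction applies. If $\ell$ is local, we may assume after conjugation that $S\le P$ and $\ell\in A^S$. We may also assume that $S$ is not active. Then $e_S$ has only one simple module, so the point of $\ell$ is the only local point of $S$ associated with $e_S$.

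Consider the $(B,\O S)$-bimodule $Y=Bi\otimes_{\O P}\O\Omega$. It is a sum of bimodules $(Bi)_\varphi\otimes_{\O R}\O S$ with $R\le S$ and $\varphi\in\Hom_\F(R,P)$. If $\varphi$ is induced by $g\in G$ with ${}^ge_R=e_{\varphi(R)}$, then $(Bi)_\varphi\cong Bg^{-1}ig$, and the local summands of $g^{-1}ig\in B^R$ are associated with $e_R$. Hence $Y$ is the sum of $n$ copies of $B\ell$, for some $n$, and of bimodules $B\ell'\otimes_{\O R}\O S$ with $R<S$. The latter contribute even numbers to
\[\rk(\O\otimes_{\O P}iY)=\rk(A)\,|\Omega|/|P|^2,\]
which is odd. So $n$ is odd. By Lemma \ref{lem:basic}, tensoring $Y$ with $\theta$ over $S$ gives the character $(\kappa\,t_S(\theta))*\chi$. This equals $n\psi$ plus terms covered by induction.
\end{proof}

\begin{lemma}\label{lem:NR}
Let $R$ be active and fully centralised, and let $RC_P(R)\le N\le N_P(R)$. Then $N/R$ is not cyclic. If $N/R$ has a cyclic subgroup of index $2$ and is isomorphic to neither $C_2\times C_2$ nor $Q_8$, then $(*)$ fails and $N/RZ$ has a section isomorphic to $D_8$.
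\end{lemma}

\begin{proof}
The idempotent $e_R$ is a block of $NC_G(R)$ with defect group $N$. Let $\N\subseteq\F$ be its fusion system. Automorphisms of odd order in $\N$ centralise $R$, and $\N/R$ is saturated. By the extension axiom we may take $\varphi={\rm id}$ in the definition of an active subgroup. Then $\alpha$ lies in $\N$, and by coprime action it is nontrivial modulo $R$. So $\N/R$ is not nilpotent, and $N/R$ is not cyclic.

Among the $2$-groups with a cyclic subgroup of index at most $2$, only $C_2\times C_2$ and $Q_8$ have nontrivial automorphisms of odd order. In the second assertion, Alperin's fusion theorem therefore gives an essential subgroup $E/R$ of $\N/R$ which is one of these two groups and has outer automiser $S_3$. The kernel of $\Aut_\N(E)\to S_3$ is a $2$-group. By the Frattini argument, an element $\alpha\in\Aut_\N(E)$ of order $3$ is conjugate to its inverse. Its fixed subgroup $E_0$ is the preimage of the Frattini subgroup of $E/R$, so it has index $4$. As $E$ is $\N$-centric, the block $e_E$ has defect group $Z(E)$, and so $E$ is $\F$-centric. Thus $(*)$ fails. Finally, $RZ\le E_0$ and $N_N(E)/E_0\cong D_8$.
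\end{proof}

In particular every active subgroup has index at least $4$ in $P$, so $n=4$ is always allowed in the next lemma.

\begin{lemma}\label{lem:sign}
Let $n\ge2$ be a power of $2$ which divides $|P:S|$ for all active $S$. Put $\beta(\phi,\phi')=|P|(\phi,\phi')$ for $\phi,\phi'\in\Lambda\IBr(b)$. For every isometry $\sigma$ of $\Z\IBr(b)$ there is a unique $s_n(\sigma)\in(\Z/n\Z)^\times$ such that
\[\beta(\sigma\phi,\phi')\equiv s_n(\sigma)\beta(\phi,\phi')\pmod n\qquad\text{for all }\phi,\phi'.\]
\end{lemma}

\begin{proof}
The map $d^1:\L\to\Lambda\IBr(b)$ is onto, since a Brauer character $\phi$ is the image of the $b$-component of $g\mapsto\phi(g_{2'})$. We have $\beta(d^1\psi,d^1\psi')=\gen{\psi,\psi'}(1)$ and $t_S(\xi)(1)=|P:S|\xi(1)$. By Lemmas \ref{lem:basic} and \ref{lem:gen}, $\beta$ is $\Lambda$-valued and $d^1\L'$ lies in its radical modulo $n$. The quotient by this radical is generated by $d^1\chi$. It has order $n$, because $\beta(d^1\chi,d^1\chi)$ is a unit. The isometry $\sigma$ acts on this quotient by a scalar $s_n(\sigma)$.
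\end{proof}

We write $s(\sigma)=s_4(\sigma)\in\{\pm1\}$, so that $s(-\sigma)=-s(\sigma)$. This is an analogue modulo $4$ of the Brou\'e invariant \cite{Br,H4}, which is defined modulo $p$. We can now state the main result of the section.

\begin{theorem}\label{thm:self}
Let $\Psi$ be an isometry of $\Z\Irr(b)$. Suppose that for every $u\in P$ there is an isometry $\sigma_u$ of $\Z\IBr(e_{\gen u})$ with $d^u\circ\Psi=\sigma_u\circ d^u$. Let $T\le P$, and suppose that $\F$ satisfies $(*)$ or that $TZ/Z$ has no section isomorphic to $D_8$. Then $u\mapsto s(\sigma_1)s(\sigma_u)$ is a homomorphism on $T$.
\end{theorem}

For $T\le P$, let $J_T$ be the ideal of those $\xi\in\R(P)$ for which $\xi|_T=2\xi'+\xi''$ with $\xi',\xi''\in\R(T)$ and $\xi''|_C\in4\R(C)$ for all cyclic $C\le T$.

\begin{lemma}\label{lem:root}
Let $T\le P$. If $a\in\R(P)$ and $a^2-1\in J_T$, then $u\mapsto a(u)/a(1)\bmod 4$ is a homomorphism $T\to(\Z/4\Z)^\times$.
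\end{lemma}

\begin{proof}
For $\xi\in\R(T)$ and $u\in T$, let $\nu_\xi(u)\in\Lambda$ be the multiplicity of the eigenvalue $-1$ of $u$ in $\xi$. Taking determinants shows that $\nu_\xi\bmod2$ is a homomorphism on $T$.

Fix $u$. All roots of unity of a given order $q$ have the same multiplicity $n_q$ as eigenvalues of $u$ in $a$. Hence
\[a(1)-a(u)\equiv2(n_2+n_4),\qquad\nu_{a^2}(u)\equiv2n_1n_2+2n_4^2\pmod4 .\]
As $a(1)$ is a unit, so is $n_1+n_2$. Thus $n_1n_2$ is even and $\nu_{a^2}(u)\equiv2n_4\pmod 4$. Writing $a^2|_T=1+2\xi'+\xi''$ as above, we get $n_4\equiv\nu_{\xi'}(u)\pmod2$. Therefore $a(u)/a(1)\equiv(-1)^{\nu_a(u)+\nu_{\xi'}(u)}\pmod4$.
\end{proof}

In the next two lemmas, $T$ satisfies the hypothesis of Theorem \ref{thm:self}.

\begin{lemma}\label{lem:t}
Let $R$ be active and $\xi\in\R(R)$.
\begin{itemize}
\item[\rm(i)] We have $t_R(\xi)|_C\in2\R(C)$ for every cyclic $C\le P$.
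\item[\rm(ii)] Suppose that $t_R(\xi)\notin J_T$. Then the stabiliser of $\xi$ in $\Out_\F(R)$ has odd order, and a defect group of $e_R$, taken modulo $Z(R)$, is isomorphic to $C_2\times C_2$ or $Q_8$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $R$ is fully normalised, and that the stabiliser $N_1$ of $\xi$ in $N_P(R)$ induces a Sylow $2$-subgroup of its stabiliser in $\Aut_\F(R)$. Let $N$ be $N_1$ or $RC_P(R)$, and let $U\le P$.

By Lemma \ref{lem:basic}, the restriction of $\kappa\,t_R(\xi)$ to $U$ is the sum of the characters $\xi_x\in\R(U)$ of $K[UxR]\otimes_{KR}\xi$, over the orbits $UxR$ in $\Omega$. The group $N$ permutes these orbits from the right without changing $\xi_x$. The stabiliser of $UxR$ is $N_xR$, where $N_x=\{g\in N\mid xg\in Ux\}$, and there is a morphism $N_x\to U$ in $\F$. Since $\kappa$ is a unit,
\[t_R(\xi)|_U\in\sum_x|N:N_xR|\,\R(U).\]
If $U$ is cyclic, so is $N_xR/R$. Hence (i) follows from Lemma \ref{lem:NR}. For the same reason, $t_R(\xi)\in J_T$ unless $N/R$ has a cyclic subgroup of index $2$.

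Suppose that $N/R$ has such a subgroup but is neither $C_2\times C_2$ nor $Q_8$. By Lemma \ref{lem:NR}, $N/RZ$ has a section $D_8$ and $(*)$ fails. So by hypothesis $TZ/Z$ has no such section. Take $U=T$. Morphisms in $\F$ are induced by conjugation in $G$, so $N_xZ/Z$ embeds in $TZ/Z$. Hence $N_xR\ne N$ for all $x$, and again $t_R(\xi)\in J_T$.

In the situation of (ii), each of $RC_P(R)/R$ and $N_1/R$ is therefore $C_2\times C_2$ or $Q_8$. As one contains the other, they are equal. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:diag}
For every $\psi\in\L'$ we have $\gen{\psi,\psi}\in J_T$ and $\gen{\psi,\chi}^2\in J_T$.
\end{lemma}

\begin{proof}
The second assertion follows from Lemmas \ref{lem:basic} (ii) and \ref{lem:t} (i). Since $2\R(P)\subseteq J_T$, it suffices to prove the first for $\psi=[S,\ell,\theta]$ with $S$ active and $\ell\in A^S$.

Let $X$ be an $S\times S$-stable basis of $\ell B\ell$. Consider an orbit with point stabiliser $\Delta_\varphi$, where $R\le S$ and $\varphi\in\Hom_\F(R,S)$. It contributes $\Ind_{\varphi(R)}^S(\theta\circ\varphi^{-1})$ to $\psi_\ell$. Hence it contributes
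\[t_R(\xi),\qquad\text{where }\xi=\theta|_R\cdot(\theta\circ\varphi),\]
to $\gen{\psi,\psi}=t_S(\theta\psi_\ell)$. The opposite biset gives the same contribution. Since $\ell B\ell$ is a symmetric algebra, $X$ is isomorphic to its opposite. So modulo $J_T$ we need only consider orbits which are isomorphic to their opposites and satisfy $t_R(\xi)\notin J_T$. We show that each such type of orbit occurs an even number $n$ of times.

\emph{Step 1: the orbit is $S\times_RS$.} Let $\Delta_\varphi^{\rm op}$ be obtained from $\Delta_\varphi$ by swapping coordinates. Then $\Delta_\varphi^{\rm op}={}^{(g,h)}\Delta_\varphi$ for some $g,h\in S$. After replacing $\Delta_\varphi$ by ${}^{(g,1)}\Delta_\varphi$, we have $\Delta_\varphi^{\rm op}={}^{(1,gh)}\Delta_\varphi$. This says that $\varphi(R)=R$ and $\varphi^2\in\Aut_S(R)$. So $\varphi$ is a $2$-element which fixes $\xi$, and it is inner by Lemma \ref{lem:t} (ii). We may thus take $\varphi={\rm id}$ and $\xi=\theta^2|_R$. Now $N_S(R)$ fixes $\xi$, so the same lemma gives $N_S(R)=RD$, where $D=C_S(R)$.

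\emph{Step 2: passage to a tame block.} Let bars denote images in $\bar C=C_G(R)/Z(R)$ and in $k\bar C$. Let $\bar\ell$ be the image of ${\rm br}_R(\ell)$. The set $\bar X=X^{\Delta R}/Z(R)$ is a $\bar D\times\bar D$-stable basis of $\bar\ell k\bar C\bar\ell$. We have $N_{S\times S}(\Delta R)=\Delta R\,(D\times D)$. Hence a point of $X^{\Delta R}$ has stabiliser exactly $\Delta R$ if and only if its image in $\bar X$ has trivial stabiliser in $\bar D\times\bar D$. Therefore $n$ is the number of regular orbits of $\bar D\times\bar D$ on $\bar X$.

By Lemma \ref{lem:t} (ii), the block $\bar e_R$ has a defect group $\bar P$ isomorphic to $C_2\times C_2$ or $Q_8$. The subgroup $RD\le S$ is active. Take an automorphism witnessing this, and transport it so that the image of $R$ is fully centralised. We obtain a nontrivial automorphism of odd order of a subgroup of $\bar P$ which centralises a copy of $\bar D$. So either $\bar D=1$, or $\bar P\cong Q_8$ and $\bar D=\gen z$ has order $2$.

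\emph{Step 3: counting.} Lift $\bar\ell$ to an idempotent $\hat\ell\in(\O\bar C)^{\bar D}$, and put $x=\sum_\eta\eta(\hat\ell)\eta$, summed over $\Irr(\bar e_R)$. Then $x\in C_1$ and $|\bar X|=(x,x)$. If $\bar D=1$, then $n=|\bar X|$ is even by Lemma \ref{lem:tame} (i).

Otherwise put $x'=\sum_\eta\eta(z\hat\ell)\eta$. By \ref{source} it lies in $C_z$, and it is congruent to $x$ modulo $2$. The trace of conjugation by $z$ on $\hat\ell\O\bar C\hat\ell\cong\O\bar X$ is $(x',x')$. The points of $\bar X$ outside the regular orbits are exactly those fixed by $(z,z)$. Hence $4n=(x,x)-(x',x')$, and $n$ is even by Lemma \ref{lem:tame} (ii).
\end{proof}

\begin{void}\label{proofself}
\textbf{Proof of Theorem \ref{thm:self}.} Put $\psi=\Psi(\chi)$. Since $d^u\psi=\sigma_ud^u\chi$, we have $\psi\in\L$ and $\gen{\psi,\psi}=\gen{\chi,\chi}$. Define
\[a=\gen{\psi,\chi}/\gen{\chi,\chi}\in\R(P),\qquad\text{so that}\quad a(u)=\frac{(\sigma_ud^u\chi,d^u\chi)}{(d^u\chi,d^u\chi)} .\]
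By Lemma \ref{lem:basic} (iii), we have
\begin{equation}\label{eq:a}
a(u)\equiv s_n(\sigma_u)\pmod n
\end{equation}
whenever Lemma \ref{lem:sign} applies to $e_{\gen u}$ and $n$, and in particular for $n=4$.

Write $\psi=\lambda*\chi+\psi'$ as in Lemma \ref{lem:gen}. At each $u$, the pairs $(d^u\psi,d^u\chi)$ and $(d^u\psi',d^u\chi)$ have the same Gram determinant. Hence
\begin{equation}\label{eq:gram}
(1-a^2)\gen{\chi,\chi}^2=\gen{\psi',\psi'}\gen{\chi,\chi}-\gen{\psi',\chi}^2 .
\end{equation}
Lemma \ref{lem:diag} gives $1-a^2\in J_T$. The theorem follows from Lemma \ref{lem:root} and \eqref{eq:a}. \qed
\end{void}

The definition of $a$ and equations \eqref{eq:a} and \eqref{eq:gram} do not use the hypothesis on $T$ or $(*)$. For quaternion groups they give a further congruence.

\begin{proposition}\label{prop:quat}
Let $P$ be generalised quaternion with involution $z$, and let $\Psi$ and $a$ be as above. Then $a(u)^2=1$ for $u\notin\gen z$, and $a(1)^2\equiv a(z)^2\pmod{2|P|}$.
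\end{proposition}

\begin{proof}
Let $I$ consist of those $\xi\in\R(P)$ which vanish outside $\gen z$ and satisfy $\xi(1)\equiv0\pmod{|P|/2}$ and $\xi(1)\equiv\xi(z)\pmod{2|P|}$. This is an ideal, because $\theta(1)\equiv\theta(z)\pmod4$ for all $\theta\in\R(P)$.

By Lemma \ref{lem:NR}, all active subgroups lie in $\gen z$. The definition of $[S,\ell,\theta]$ then shows that $\psi'=(x+x')/2$ with $x\in\Lambda C_1$ and $x'\in\Lambda C_z$. So $\gen{\psi',\psi'}$ has the values $|P|(x,x)/4$ at $1$ and $|P|(x',x')/4$ at $z$, and vanishes elsewhere. By Lemma \ref{lem:tame} it lies in $I$.

The function $\gen{\psi',\chi}$ lies in the image of $t_{\gen z}$. It therefore vanishes outside $\gen z$ and has values divisible by $|P|/2$. As $|P|\ge8$, its square lies in $I$. Now \eqref{eq:gram} gives $1-a^2\in I$.
\end{proof}

\begin{remark}\label{rem:S4}
Theorem \ref{thm:self} fails for $G=S_4$ and $T=P$. Let $\eta$ be the standard character of degree $3$. Up to sign, Alvis--Curtis duality for ${\rm PGL}_2(3)$ exchanges $1$ with $-\eta$, exchanges ${\rm sgn}$ with $-{\rm sgn}\cdot\eta$, and fixes the character of degree $2$. For this isometry, $s(\sigma_u)=-1$ exactly when $u$ is a transposition.
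\end{remark}

\section{Proof of Theorem \ref{main}}\label{s5}

We return to Notation \ref{not}. Fix $\Theta_Q$ and $w_Q$ as in Proposition \ref{prop:H}, with $\Theta_1=\Phi_M$ if $V$ is integral.

\begin{void}
\textbf{Proof of (i).} Let $\varepsilon$ be an orientation and let $Q$ be fully centralised. By \ref{lambda}, $\lambda_Q$ is a stable linear character. By \ref{sections},
\[\Phi_Q(\psi)=\varepsilon(Q)\,\Theta_Q(\lambda_Q*\psi)\]
defines a perfect isometry. By \eqref{eq:H} it satisfies
\begin{equation}\label{eq:Phi}
d^u\circ\Phi_Q=\varepsilon(Q\gen u)\,\mu_{Q\gen u}\circ d^u\qquad(u\in C_P(Q)).
\end{equation}
These equations determine $\Phi_Q$, since $C_P(Q)$ is a defect group of $e_Q$.

An $\F$-isomorphism $\varphi:Q\to Q'$ of fully centralised subgroups extends to an isomorphism $QC_P(Q)\to Q'C_P(Q')$. By Proposition \ref{prop:H} (i), the extension carries the equations for $Q$ to those for $Q'$. Hence ${}^\varphi\Phi_Q=\Phi_{Q'}$, and the family extends uniquely to an equivariant family indexed by all subgroups of $P$. For arbitrary $Q$, transport along a morphism $\varphi:QC_P(Q)\to P$ with $\varphi(Q)$ fully centralised gives \eqref{eq:Phi} again. The case $u=1$ says that $\bar\Phi_Q=\varepsilon(Q)\mu_Q$. So the family is an isotypy, and it is the only one with these $\bar\Phi_Q$.

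Conversely, let $(\Phi_Q)$ be an isotypy with $\bar\Phi_Q=\varepsilon(Q)\mu_Q$. By equivariance, $\varepsilon$ is a sign function. For fully centralised $Q$, equation \eqref{eq:H} shows that $\varepsilon(Q)\Theta_Q^{-1}\Phi_Q$ is the map $\psi\mapsto\lambda_Q*\psi$. This map therefore preserves generalised characters. Apply \ref{source} to the block $f_Q$, with a source idempotent $\ell$ and the corresponding character $\chi$. Then $\lambda_Q\chi_\ell=(\lambda_Q*\chi)_\ell$ is a generalised character of $C_P(Q)$. By Lemma \ref{lem:div}, $\lambda_Q$ is linear, so $\varepsilon$ is an orientation.

If $\Phi_M$ extends to any isotypy, then $V$ is integral by \cite[Theorem 1.4 (i)]{H1}. Suppose finally that $V$ is integral and has an orientation $\varepsilon$. Put $\varepsilon'(R)=1$ if $R\le\ker\lambda_1$, and $\varepsilon'(R)=-1$ otherwise. This is a sign function, and $u\mapsto\varepsilon'(Q\gen u)$ is either $\lambda_1$ or the constant $-1$. So $\varepsilon(1)\varepsilon\varepsilon'$ is again an orientation. Replacing $\varepsilon$ by it gives $\varepsilon(1)=1$ and $\lambda_1=1$, and then $\Phi_1=\Theta_1=\Phi_M$. \qed
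\end{void}

\begin{void}\label{general}
\textbf{Proof of (iii).} Let $p=2$ and let $(\Phi_Q)$ be any isotypy. For $R\le P$, the map $\tau_R=\mu_R^{-1}\bar\Phi_R$ is an isometry of $\Z\IBr(f_R)$. Put $\varepsilon(R)=s(\tau_R)$. The $\tau_R$ are equivariant, so $\varepsilon$ is a sign function.

Let $Q$ be fully centralised and put $\Psi_Q=\Theta_Q^{-1}\Phi_Q$. Then
\begin{equation}\label{eq:Psi}
d^u\circ\Psi_Q=\sigma_u\circ d^u,\qquad\text{where }\sigma_u=w_Q(u)\,\tau_{Q\gen u},
\end{equation}
and $s(\sigma_1)s(\sigma_u)=\lambda_Q(u)$. Apply Theorem \ref{thm:self} to the block $f_Q$, noting that $Z(Q)$ is central in $C_H(Q)$. It shows that $\lambda_Q$ is a homomorphism on every $D\le C_P(Q)$ such that $DQ/Q$ has no section $D_8$. By \ref{lambda}, this proves the first assertion for all $Q$.

Now let $DQ/Q\cong Q_8$ have centre $Q'/Q$. Each $u\in D\setminus Q'$ centralises $Q'=Q\gen{u^2}$, so $D\le C_P(Q')$. The functions \eqref{eq:or} for $Q$ and for $Q'$ thus give two generalised characters of $D/(D\cap Q)\cong Q_8$. They agree outside the identity, so their degrees are congruent modulo $8$. (This comparison of $Q$ with $Q'$ is the one made in \cite[\S8]{H1} for $P=Q_8$.) \qed
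\end{void}

\begin{void}
\textbf{Proof of (ii).} By part (i), \cite[Theorem 1.4 (i)]{H1} and Proposition \ref{prop:omega}, we may assume that $p=2$ and that $b$ and $c$ are isotypic. It remains to show that $V$ is orientable under $(*)$, and that $[k\otimes_\O V]\in D^\Omega_k(P)$ if $P$ is generalised quaternion. We keep the notation of \ref{general}.

Suppose that $\F$ satisfies $(*)$, and let $Q$ be fully centralised. If $E$ is $C_\F(Q)$-centric, then $QE$ is $\F$-centric. The $C_\F(Q)$-automorphisms of $E$ extend by the identity on $Q$ to $\F$-automorphisms of $QE$, and this does not change the index of the fixed subgroup. So $C_\F(Q)$ satisfies $(*)$. By Theorem \ref{thm:self} with $T=C_P(Q)$, the function $\lambda_Q$ is linear. Hence $\varepsilon$ is an orientation.

Now let $P$ be generalised quaternion with centre $Z=\gen z$. Let $a_1,a_Z\in\R(P)$ be attached to $\Psi_1$ and $\Psi_Z$ as in \ref{proofself}. Lemma \ref{lem:sign} applies to $f_Z$ with $n=|P|/2$. By \eqref{eq:a} and \eqref{eq:Psi}, both $a_1(z)$ and $a_Z(1)$ are congruent to $\pm s_n(\tau_Z)$ modulo $n$. So $a_1(z)^2\equiv a_Z(1)^2\pmod{|P|}$.

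Together with Proposition \ref{prop:quat}, this shows that $a_1^2-a_Z^2$ vanishes outside $Z$, and that its values at $1$ and $z$ are divisible by $|P|$ and congruent modulo $2|P|$. It is therefore twice a $\Lambda$-combination of the regular characters of $P$ and $P/Z$. Hence $(a_1/a_Z)^2-1\in2\R(P)$. By Lemma \ref{lem:root}, $\lambda=\lambda_1\lambda_Z$ is a linear character.

For $Q\in\{1,Z\}$, the function $\rho_Q(u)=w_Q(u)m_V(Q\gen u)$ is a character of $P$ by Lemma \ref{lem:linear} (i). Since $Z\le\gen u$ for all $u\ne1$, the generalised characters $\varepsilon(1)\rho_1$ and $\varepsilon(Z)\lambda\rho_Z$ agree outside the identity. Thus
\begin{equation}\label{eq:cong}
m_V(1)\equiv\pm m_V(Z)\pmod{|P|}.
\end{equation}
By Carlson and Th\'evenaz \cite[\S\S6, 10]{CT}, $D_k^\Omega(P)$ has index $2$ in the Dade group, and the other coset contains an endotrivial module $W_0$ of dimension $|P|/2+1$. Suppose that $[k\otimes_\O V]\notin D^\Omega_k(P)$. Then $W=W_0\otimes_\O V$ has its class in $D_k^\Omega(P)$. By Proposition \ref{prop:omega} and Lemma \ref{lem:linear}, it is orientable with respect to $\F_P(P)$. Comparing the functions \eqref{eq:or} for $Q=1$ and $Q=Z$ gives
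\[(|P|/2+1)\,m_V(1)=m_W(1)\equiv\pm m_W(Z)=\pm m_V(Z)\pmod{|P|}.\]
With \eqref{eq:cong} this yields $|P|/2+1\equiv\pm1\pmod{|P|}$, which is false for $|P|\ge8$. \qed
\end{void}

\section{Proof of Theorem \ref{example}}\label{s6}

The subgroup $N=\gen{x^2y^2}$ of $P$ is normal of order $4$, and $P/N\cong Q_8$. We inflate the example of \cite{H2} along $P\to P/N$. By \cite[\S3]{H2}, the group ${\rm SU}_3(2)=X\rtimes Q_8$, where $X=3^{1+2}_+$, has an $\O$-lattice $L$ of rank $3$ which is absolutely irreducible for $X$. Its restriction to $Q_8$ is indecomposable, and $\End_\O(L)\cong\O\oplus\O Q_8$ as $\O Q_8$-modules.

Let $G=X\rtimes P$, with $P$ acting through $P/N$, and regard $L$ as an $\O G$-module. Let $b$ be the block of $\O X$ containing $L$, and put $V=\Res^G_P(L)$. Then $B=\O Gb\cong\End_\O(V)\otimes_\O\O P$ as interior $P$-algebras. So $B$ is a nilpotent block and is its own source algebra. The bimodule $M=L\otimes_\O\O P$ satisfies Notation \ref{not}, with $H=P$ and $\F=\F_P(P)$.

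We have $\rho_V=\nu_0+\theta$, where $\nu_0$ is a linear character of $P/N$ and $\theta$ is its irreducible character of degree $2$. In particular $V$ is integral. Moreover $m_V(R)=3$ for $R\le N$, and $m_V(R)=1$ for all other $R$. Define
\[\varepsilon(R)=\begin{cases}-1&\text{if $R\le N$ or $R$ is cyclic of order $8$,}\\ \phantom{-}1&\text{otherwise.}\end{cases}\]

Put $P_0=\gen{x,y^2}\cong C_8\times C_2$. The elements of order $8$ in $P$ are those of $xN\cup x^{-1}N$, and the cyclic subgroups of order $8$ are $\gen x$ and $\gen{xy^2}$. If $Q$ lies in none of $N$, $\gen x$ and $\gen{xy^2}$, then \eqref{eq:or} is the constant function $1$. The remaining six subgroups are listed below, where $\nu_R$ denotes the linear character of $C_P(Q)$ whose kernel is the subgroup $R$ of index $2$.
\[\begin{array}{c|c|c}
Q&C_P(Q)&u\mapsto\varepsilon(Q\gen u)m_V(Q\gen u)\\\hline
1,\ \gen{x^4}&P&-\theta-\nu_{P_0}\\
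N&P_0&1-\Ind_N^{P_0}(1)\\
\gen{x^2}&P_0&\nu_{\gen{x^2,y^2}}\\
\gen x,\ \gen{xy^2}&P_0&-\nu_Q
\end{array}\]
Thus $\varepsilon$ is an orientation, and part (i) follows from Theorem \ref{main} (i).

Suppose that there is a $2$-permutation equivalence between $B$ and $\O P$. It induces a perfect isometry, which preserves heights. So it sends the trivial character of $P$ to $\pm\rho_L\nu$ for some linear character $\nu$ of $P$. This is the character of a virtual $2$-permutation module. Its restriction $\pm(\nu_0\nu+\theta\nu)$ to $P$ is therefore a virtual permutation character. In particular $\nu$ is real, and $\theta\nu$ has Frobenius--Schur indicator $-1$. But such a character has even multiplicity in every permutation character, a contradiction.

Finally, if $[k\otimes_\O V]$ lay in $D^\Omega_k(P)$, then \cite[Theorem 1.2]{H3} would give a splendid Rickard equivalence, and hence a $2$-permutation equivalence. This proves (ii). \qed

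\end{document}
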